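\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
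\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[A short proof of the refined multiplication formula]{A short proof of the refined multiplication formula for cluster characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the refined multiplication formula of Keller, Plamondon and Qin for cluster characters on $2$-Calabi--Yau triangulated categories. The extensions along which a given pair of submodules lifts are shown to form both the image of one composition map and the kernel of another. Calabi--Yau duality exchanges the two descriptions, and the formula follows by a dimension count. The argument also covers Frobenius categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster characters turn objects of a $2$-Calabi--Yau category into Laurent polynomials, and multiplication formulas express the product of two of them through the extensions between the two objects \cite{CC06,CK08,GLS07,Palu08,FK10,Xu10,Palu12}. Keller, Plamondon and Qin found such a formula for every subspace of the space of extensions \cite[Theorem 2.10]{KPQ23}. The purpose of this paper is to give a simpler proof of their result, which reads as follows (the notation is explained in Section~\ref{subs::recollections}).

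\begin{theostar}[\ref{theo::main}]
Let $\cC$ be a small $\Hom$-finite Krull--Schmidt $2$-Calabi--Yau triangulated $\bC$-category which has constructible cones, and let $T$ be a basic cluster-tilting object. For all objects $L$, $M$ and every non-zero subspace $V$ of $\cC(L,\Sigma M)$, we have
\[
\chi(\bP V)\,CC_T(L)\,CC_T(M)=\sum_{Y\in\cY_{L,M}}\chi(\bP V_{\langle Y\rangle})\,CC_T(Y)+\sum_{Y\in\cY_{M,L}}\chi(\cR_{\langle Y\rangle})\,CC_T(Y),
\]
where $\cR=\bP\cC(M,\Sigma L)\setminus\bP V^\perp$ and $V^\perp=\Ker\beta_{L,M}(V,?)$.
\end{theostar}

The proof in \cite{KPQ23}, like its extriangulated version in \cite{DXZ26}, uses a correspondence between two incidence varieties, whose fibres are determined in \cite[Propositions 3.3 and 3.4]{Palu12}. The most direct proof we know of is that of Xiao, Xu and Yang \cite[Section 3]{XXY23}. Put $F=\cC(T,\Sigma ?)$. For submodules $A\subseteq FL$ and $B\subseteq FM$, let $K(A,B)\subseteq\cC(L,\Sigma M)$ be the set of extensions for which $A$ and $B$ come from a submodule of the middle term. They deduce the formula, by exchanging two integrals, from the equality
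\[
K(A,B)^\perp=K(B,A).
\]
This use of orthogonality goes back to \cite{GLS07}, see also \cite{Xu10}, and we keep it as our last step.

The difficulty lies in the equality itself, which \cite{XXY23} takes from \cite[Section 4]{Palu08} and \cite[Section 4.2]{CXX21}. There, $A$ and $B$ are lifted to $\cC$ arbitrarily. Membership in $K(A,B)$ is then expressed by two auxiliary morphisms subject to three conditions, involving the ideals $(T)$ and $(\Sigma T)$. These are encoded in a linear map from a sum of two morphism spaces to a sum of three, which is transposed using a further duality between ideals and quotients.

Our observation is that all this can be avoided by choosing the lifts well. We lift $A$ to a morphism $L_A\to L$ with cone in $\add\Sigma T$, and $FL/A$ to a morphism $L\to L^A$ with cone in $\add T$, and we do the same for $B$. Then the sequence of composition maps
\[
\cC(L^A,\Sigma M_B)\longrightarrow\cC(L,\Sigma M)\longrightarrow\cC(L_A,\Sigma M^B)
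\]
is exact, and $K(A,B)$ is the common image and kernel (Lemma~\ref{lemm::key}). The dual sequence is the one obtained by exchanging $(L,A)$ and $(M,B)$, which proves the equality. We also obtain the required identity between exponents, due to Palu, from a single octahedron (Lemma~\ref{lemm::index}).

The proof quotes only the basic facts on cluster-tilting objects listed in Proposition~\ref{prop::basic}, Chevalley's theorem, and Fubini's theorem for the Euler characteristic. In Section~\ref{sect::frobenius}, we obtain the Frobenius version of the formula in the same way.

\section{Proof of the formula: triangulated case}\label{sect::triangulated}

\subsection{Recollections on cluster characters}\label{subs::recollections}
Our conventions are those of \cite[Section 2.1]{KPQ23}.

\subsubsection{$2$-Calabi--Yau categories and cluster-tilting objects}
Throughout, $\cC$ is a small $\Hom$-finite Krull--Schmidt triangulated $\bC$-category, with morphism spaces $\cC(X,Y)$. We assume that it is \emph{$2$-Calabi--Yau}: there are non-degenerate bilinear forms $\beta=\beta_{X,Y}:\cC(X,\Sigma Y)\times\cC(Y,\Sigma X)\to\bC$ such that
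\begin{equation}\label{eq::cy}
\beta(\Sigma g\circ\theta\circ f,\ \eta)=\beta(\theta,\ \Sigma f\circ\eta\circ g)
\end{equation}
whenever this makes sense. The orthogonal of a subspace $W\subseteq\cC(X,\Sigma Y)$ is denoted by $W^\perp\subseteq\cC(Y,\Sigma X)$.

We fix a basic \emph{cluster-tilting object} $T=T_1\oplus\dots\oplus T_n$. Thus the functor $F=\cC(T,\Sigma ?)$, with values in right $\End(T)$-modules, vanishes exactly on the objects of $\add T$. We identify $FX$ with $\cC(\Sigma^{-1}T,X)$ when convenient.

\begin{proposition}[\cite{KR07}; {\cite[Lemma 2.1 and proof of Lemma 1.3]{Palu08}}]\label{prop::basic}\leavevmode
\begin{enumerate}
\item If $Ff=0$, then the morphism $f$ factors through an object of $\add T$.
\item Every object $X$ admits a triangle $T''\to T'\to X\to\Sigma T''$ with $T',T''$ in $\add T$. The \emph{index} $\ind X=[T']-[T'']\in K_0(\add T)=\bZ^n$ is independent of the triangle.
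\item There is a linear map $\iota:\bZ^n\to\bZ^n$ such that $\ind X+\ind\Sigma X=\iota(\dimv FX)$ for all $X$.
\end{enumerate}
\end{proposition}

For a module $N$, we abbreviate $\iota(\dimv N)$ to $\iota(N)$. We write $\Gr(N)=\coprod_e\Gr_e(N)$ for the projective variety of its submodules, sorted by dimension vector.

\subsubsection{Euler integrals and cluster characters}
Let $\chi$ be the Euler characteristic of complex varieties, extended additively to constructible sets. An affine space has $\chi=1$, and $\chi(\bP W)=\dim W$ for every finite-dimensional vector space $W$. A function $\varphi$ from a constructible set $S$ to an abelian group is \emph{constructible} if it has finite image and constructible fibres. Its integral is $\int_S\varphi=\sum_c\chi(\varphi^{-1}(c))\,c$.

Chevalley's theorem says that the image of a constructible set under a morphism is constructible. Fubini's theorem says that if $\varphi$ is constructible on $S\times S'$, then $s\mapsto\int_{S'}\varphi(s,?)$ is constructible, and its integral over $S$ is $\int_{S\times S'}\varphi$; see \cite[Proposition 1]{Mac74} or \cite[Section 4.1]{Dimca04}.

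\begin{definition}[\cite{CC06,Palu08}]\label{defi::cc}
The \emph{cluster character} of an object $X$ is
\[
CC_T(X)=\sum_e\chi(\Gr_e(FX))\,x^{\ind X-\iota(e)}=\int_{A\in\Gr(FX)}m_X(A),
\]
where $m_X(A)$ is the monomial $x^{\ind X-\iota(A)}\in\bZ[x_1^{\pm1},\dots,x_n^{\pm1}]$.
\end{definition}

\subsubsection{Constructible cones}
The category $\cC$ \emph{has constructible cones} \cite[Section 1.3]{Palu12} if the following holds for all objects $U$, $X$ and $X'$. Put $H=\cC(U,?)$, and complete each $\xi\in\cC(X,\Sigma X')$ to a triangle $X'\to Y\to X\xrightarrow{\xi}\Sigma X'$. Then the sequence of $\End(U)$-modules
\[
HX'\to HY\to HX\to H\Sigma X'
\]
is isomorphic to one whose modules and maps are given by matrices depending constructibly on $\xi$ (that is, regularly on each piece of a finite partition into locally closed subsets).

For $\varepsilon\in\cC(L,\Sigma M)$, choose a triangle
\begin{equation}\label{eq::triangle}
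M\xrightarrow{\ i\ }Y_\varepsilon\xrightarrow{\ p\ }L\xrightarrow{\ \varepsilon\ }\Sigma M.
\end{equation}
Up to isomorphism, $Y_\varepsilon$ is unchanged when $\varepsilon$ is multiplied by a non-zero scalar. For a subset $S$ of $\cC(L,\Sigma M)$ or of $\bP\cC(L,\Sigma M)$, let $S_{\langle Y\rangle}$ consist of the elements of $S$ for which $\ind Y_\varepsilon=\ind Y$ and $\chi(\Gr_e(FY_\varepsilon))=\chi(\Gr_e(FY))$ for all $e$. The sets $\cC(L,\Sigma M)_{\langle Y\rangle}$ form a finite partition into constructible subsets (\cite[Proposition 2.8]{Palu12}; this is recovered in Remark~\ref{rema::strata}). We let $\cY_{L,M}$ contain one object $Y$ for each part.

\subsection{The formula and its proof}

\begin{theorem}[Theorem 2.10 of \cite{KPQ23}]\label{theo::main}
Assume that $\cC$ has constructible cones. For all objects $L$, $M$ and every non-zero subspace $V$ of $\cC(L,\Sigma M)$, we have
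\[
\chi(\bP V)\,CC_T(L)\,CC_T(M)=\sum_{Y\in\cY_{L,M}}\chi(\bP V_{\langle Y\rangle})\,CC_T(Y)+\sum_{Y\in\cY_{M,L}}\chi(\cR_{\langle Y\rangle})\,CC_T(Y),
\]
where $\cR=\bP\cC(M,\Sigma L)\setminus\bP V^\perp$.
\end{theorem}

For submodules $A\subseteq FL$ and $B\subseteq FM$, let $K(A,B)$ be the set of those $\varepsilon\in\cC(L,\Sigma M)$ for which there is a submodule $E\subseteq FY_\varepsilon$ with
\[
Fp(E)=A\qquad\text{and}\qquad(Fi)^{-1}(E)=B.
\]
Exchanging the roles of $L$ and $M$ defines $K(B,A)\subseteq\cC(M,\Sigma L)$. We first show that these two sets are orthogonal complements. We then use them to compute the right-hand side of the formula.

\subsubsection*{The sets $K(A,B)$}

Let $X$ be an object and $A$ a submodule of $FX$. For $y:X\to\Sigma T$, $a\in FX$ and $t\in\End(T)$, equation \eqref{eq::cy} gives $\beta(Fy(a),\Sigma t)=\beta(a,\Sigma t\circ y)=\beta(at,y)$. Hence
\begin{equation}\label{eq::perp}
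Fy(A)=0\iff y\in A^\perp .
\end{equation}
Choose triangles
\[
\Sigma^{-1}T^r\xrightarrow{u_A}X\xrightarrow{q_A}X^A\longrightarrow T^r
\qquad\text{and}\qquad
T^s\longrightarrow X_A\xrightarrow{j_A}X\xrightarrow{v_A}\Sigma T^s
\]
such that $\Img Fu_A=A=\Ker Fv_A$. For instance, let the components of $u_A$ span $A$ and those of $v_A$ span $A^\perp$. What follows holds for any choice. Since $FT=0$, the long exact sequences show that
\begin{equation}\label{eq::j}
Fj_A\text{ is injective with image }A,\quad\text{and}\quad F\Sigma^{-1}j_A\text{ is surjective.}
\end{equation}
Moreover $\Ker Fq_A=A$, so $F(q_Aj_A)=0$, and $q_Aj_A$ factors through $\add T$.

\begin{lemma}\label{lemm::key}
For submodules $A\subseteq FL$, $B\subseteq FM$ and a morphism $\varepsilon:L\to\Sigma M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\varepsilon\in K(A,B)$;
\item[(b)] $\varepsilon=\Sigma j_B\circ\theta\circ q_A$ for some $\theta:L^A\to\Sigma M_B$;
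\item[(c)] $\Sigma q_B\circ\varepsilon\circ j_A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $E$ be as in the definition of $K(A,B)$. Since $A=Fp(E)$, we can write $u_A=pu$, where the components of $u$ lie in $E$. The transpose of $Fi$ is composition with $i$, so $B=(Fi)^{-1}(E)$ gives $B^\perp=E^\perp\circ i$. By \eqref{eq::perp}, we can thus write $v_B=vi$, where the components of $v$ lie in $E^\perp$, and then $vu=0$. Complete $u_A=pu$ to a morphism of triangles
\[
\xymatrix@R=1.4pc{
\Sigma^{-1}T^r\ar[r]^-{u_A}\ar[d]_u & L\ar[r]^{q_A}\ar@{=}[d] & L^A\ar[r]^{\partial}\ar[d]^{\varepsilon'} & T^r\ar[d]^{\Sigma u}\\
Y_\varepsilon\ar[r]^p & L\ar[r]^-{\varepsilon} & \Sigma M\ar[r]^{-\Sigma i} & \Sigma Y_\varepsilon .
}
\]
We have $\Sigma v_B\circ\varepsilon'=-\Sigma(vu)\circ\partial=0$. So $\varepsilon'$ factors through $\Sigma j_B$.

(b)$\Rightarrow$(c). The morphism $\Sigma(q_Bj_B)\circ\theta\circ(q_Aj_A)$ factors through a morphism from an object of $\add T$ to an object of $\add\Sigma T$. So it vanishes.

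(c)$\Rightarrow$(a). By (c), $\varepsilon j_A=\Sigma u_B\circ w$ for some $w$. Complete this to a morphism of triangles
\[
\xymatrix@R=1.4pc{
\Sigma^{-1}T^{r'}\ar[r]\ar[d]_{u_B} & W\ar[r]^k\ar[d]^h & L_A\ar[r]^w\ar[d]^{j_A} & T^{r'}\ar[d]^{\Sigma u_B}\\
M\ar[r]^i & Y_\varepsilon\ar[r]^p & L\ar[r]^-{\varepsilon} & \Sigma M
}
\]
and, as in the proof of \cite[Lemma 4.2]{Palu08}, put $E=\Img Fh$. Since $FT=0$, the map $Fk$ is surjective, so $Fp(E)=\Img Fj_A=A$. The left square gives $Fi(B)\subseteq E$. Conversely, suppose that $Fi(b)=Fh(z)$. Then $Fk(z)=0$, because $Fj_A$ is injective. So $z$ comes from $F\Sigma^{-1}T^{r'}$, and $b\in B+\Ker Fi$. Finally, the surjectivity in \eqref{eq::j} gives
\[
\Ker Fi=\Img F\Sigma^{-1}\varepsilon=\Img F\Sigma^{-1}(\varepsilon j_A)\subseteq\Img Fu_B=B.
\]
Thus $(Fi)^{-1}(E)=B$.
\end{proof}

\begin{corollary}\label{coro::orthogonal}
The set $K(A,B)$ is a vector subspace, and $K(A,B)^\perp=K(B,A)$.
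\end{corollary}

\begin{proof}
Condition (b) defines a subspace. For $\eta:M\to\Sigma L$, we have
\[
\beta(\Sigma j_B\circ\theta\circ q_A,\ \eta)=\beta(\theta,\ \Sigma q_A\circ\eta\circ j_B).
\]
So $\eta$ is orthogonal to this subspace if and only if $\Sigma q_A\circ\eta\circ j_B=0$. This is condition (c) for $K(B,A)$.
\end{proof}

\subsubsection*{The character of a middle term}

The next statement is a form of \cite[Proposition 2.2]{Palu08}.

\begin{lemma}\label{lemm::index}
For any triangle \eqref{eq::triangle}, we have $\ind L+\ind M-\ind Y_\varepsilon=\iota(\Ker Fi)$.
\end{lemma}

\begin{proof}
Take a triangle $T''\to T'\xrightarrow{\pi}Y_\varepsilon\to\Sigma T''$ with $T',T''$ in $\add T$. The octahedral axiom for $p\pi$ gives triangles
\[
T''\to N\to M\to\Sigma T''\qquad\text{and}\qquad T'\xrightarrow{p\pi}L\to\Sigma N\to\Sigma T'.
\]
If $M$ is in $\add T$, the first one splits, and the second one gives $\ind L=[T']-[T'']-[M]=\ind Y_\varepsilon-\ind M$. So the index is additive on every triangle whose first term is in $\add T$. For arbitrary $M$, this applies to both triangles above, and we get
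\[
\iota(FN)=\ind N+\ind\Sigma N=([T'']+\ind M)+(\ind L-[T'])=\ind L+\ind M-\ind Y_\varepsilon.
\]
Since $\cC(T,\Sigma T)=0$, the map $\cC(T,\pi)$ is surjective, and $FN\cong\Coker\cC(T,p\pi)=\Coker\cC(T,p)\cong\Ker Fi$.
\end{proof}

Put $G=\Gr(FL)\times\Gr(FM)$ and $G_\varepsilon=\{(A,B)\in G\mid\varepsilon\in K(A,B)\}$. The following argument is the classical one of \cite{CC06}.

\begin{lemma}\label{lemm::middle}
We have $\displaystyle CC_T(Y_\varepsilon)=\int_{(A,B)\in G_\varepsilon}m_L(A)\,m_M(B)$.
\end{lemma}

\begin{proof}
The map $\Psi:\Gr(FY_\varepsilon)\to G$, $E\mapsto(Fp(E),(Fi)^{-1}(E))$, has image $G_\varepsilon$. Its graph is defined by rank conditions, so it is constructible. If $\Psi(E)=(A,B)$, there is an exact sequence
\begin{equation}\label{eq::four}
0\to\Ker Fi\to B\to E\to A\to0,
\end{equation}
so $m_{Y_\varepsilon}(E)=m_L(A)\,m_M(B)$ by Lemma~\ref{lemm::index}. By Fubini's theorem applied to the graph, it remains to see that the non-empty fibres of $\Psi$ have Euler characteristic $1$.

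Put $N=\Img Fi=\Ker Fp$. Then $\Psi(E')=\Psi(E)$ if and only if $E'+N=E+N$ and $E'\cap N=E\cap N$. Modulo $E\cap N$, the module $E+N$ is the direct sum of the images $\overline E$ and $\overline N$, and these $E'$ are the graphs of the module maps $\overline E\to\overline N$. They form an affine space.
\end{proof}

\subsubsection*{Exchanging the integrals}

The hypothesis on cones serves only to justify the use of Fubini's theorem when $\varepsilon$ varies.

\begin{lemma}\label{lemm::constructible}
The set $\{(\varepsilon,A,B)\mid\varepsilon\in K(A,B)\}$ is constructible in $\cC(L,\Sigma M)\times G$.
\end{lemma}

If the matrices given by the hypothesis came with identifications of their outer terms with $FM$ and $FL$, this would be immediate from Chevalley's theorem. As they are only given up to isomorphism, we use condition (b) of Lemma~\ref{lemm::key}.

\begin{proof}
Let $s=\dim FM$, $U=\Sigma^{-1}T\oplus T\oplus L\oplus\Sigma M$ and $H=\cC(U,?)$. View $FM=\cC(T,\Sigma M)$ and $\cC(L,\Sigma M)$ inside $H\Sigma M$, and $FL=\cC(\Sigma^{-1}T,L)$ inside $\End(U)$. Complete each $v:M\to\Sigma T^s$ to a triangle $T^s\to M'\xrightarrow{j}M\xrightarrow{v}\Sigma T^s$. The hypothesis, applied to $\Sigma v$, gives a module map $d_v:N_v\to N'_v$ which is isomorphic to $H\Sigma j$ and depends constructibly on $v$.

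Let $\varphi:N'_v\to H\Sigma M$ be any isomorphism of modules. Since $\Sigma M$ is a summand of $U$, every automorphism of $H\Sigma M$ comes from one of $M$. So we can identify $N_v$ with $H\Sigma M'$ in such a way that $\varphi d_v=H\Sigma(gj)$ for an automorphism $g$ of $M$. Then $(vg^{-1},gj)$ is a possible choice of $(v_B,j_B)$ for $B=FM\cap\Img(\varphi d_v)$, and every $B$ arises from some pair $(v,\varphi)$.

Condition (b) says that $\varepsilon=\Sigma j_B\circ\varepsilon'$ for some $\varepsilon'$ with $\varepsilon'u_A=0$, that is, with $\varepsilon'\circ A=0$. Hence $\varepsilon\in K(A,B)$ if and only if there exist $v$, $\varphi$ and $z\in N_v$ with
\[
B=FM\cap\Img(\varphi d_v),\qquad\varepsilon=\varphi d_v(z),\qquad zA=0.
\]
These conditions are constructible, and Chevalley's theorem applies.
\end{proof}

\begin{remark}\label{rema::strata}
The vector $\kappa(\varepsilon)=\dimv\Ker Fi=\dimv\Img\cC(T,\varepsilon)$ is a constructible function of $\varepsilon$, and it determines $\ind Y_\varepsilon$. By the proof of Lemma~\ref{lemm::middle}, $\chi(\Gr_e(FY_\varepsilon))$ is the Euler characteristic of the set of $(A,B)\in G_\varepsilon$ with $\dimv A+\dimv B=e+\kappa(\varepsilon)$. So Lemma~\ref{lemm::constructible} and Fubini's theorem show that the sets $\cC(L,\Sigma M)_{\langle Y\rangle}$ are constructible and finite in number.
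\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo::main}]
We conclude as in \cite[Section 3]{XXY23}. The right-hand side of the formula is
\[
\int_{[\varepsilon]\in\bP V}CC_T(Y_\varepsilon)+\int_{[\eta]\in\cR}CC_T(Y_\eta).
\]
Insert Lemma~\ref{lemm::middle}, for $(L,M)$ and for $(M,L)$, and exchange the order of integration, as Lemma~\ref{lemm::constructible} allows. Writing $K=K(A,B)$ and using Corollary~\ref{coro::orthogonal}, we obtain
\[
\int_{(A,B)\in G}\Big(\chi\big(\bP(K\cap V)\big)+\chi\big(\bP K^\perp\setminus\bP V^\perp\big)\Big)\,m_L(A)\,m_M(B).
\]
The coefficient in parentheses is
\begin{align*}
\dim(K\cap V)+\dim K^\perp-\dim(K+V)^\perp
&=\dim(K\cap V)+\dim(K+V)-\dim K\\
&=\dim V=\chi(\bP V).
\end{align*}
So the integral equals $\chi(\bP V)\,CC_T(L)\,CC_T(M)$.
\end{proof}

\section{Proof of the formula: Frobenius case}\label{sect::frobenius}

\subsection{Recollections on the Fu--Keller character}
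Let $\cE$ be a $\Hom$-finite Krull--Schmidt Frobenius $\bC$-category whose stable category $\underline\cE$ is $2$-Calabi--Yau, and let $T$ be a basic cluster-tilting object of $\cE$. Every object $X$ admits a conflation $T''\to T'\to X$ with $T',T''$ in $\add T$ \cite{KR07}. Put $C=\End_\cE(T)$, and let $S_1,\dots,S_n$ be the simple $C$-modules. For a finite-dimensional $C$-module $N$, define $\gamma_d(N)\in\bZ^n$ by
\[
\gamma_d(N)_l=\sum_{k=0}^d(-1)^k\dim\Ext^k_C(N,S_l).
\]
If $N$ is a module over $\End_{\underline\cE}(T)$, then $\gamma_3(N)$ depends only on $\dimv N$ \cite[Proposition 3.2]{FK10}. The dependence is linear, since $\gamma_3$ is additive on direct sums. The character $CC_T$ of \cite{FK10} is given by Definition~\ref{defi::cc} with
\[
F=\Ext^1_\cE(T,?),\qquad\ind X=\gamma_1(\Hom_\cE(T,X)),\qquad\iota=\gamma_3.
\]
The sets $S_{\langle Y\rangle}$ and $\cY_{L,M}$ are defined as before, using middle terms of conflations.

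\subsection{The formula}

\begin{theorem}[Theorem 3.6 of \cite{KPQ23}]
If $\underline\cE$ has constructible cones, then the formula of Theorem~\ref{theo::main} holds for all objects $L$, $M$ of $\cE$ and every subspace $V$ of $\Ext^1_\cE(L,M)$.
\end{theorem}

\begin{proof}
The functor $F$ and the sets $K(A,B)$ are those of $\underline\cE$. So the argument of Section~\ref{sect::triangulated} applies once Lemma~\ref{lemm::index} is known for a conflation $M\xrightarrow{i}Y\to L$. We have an exact sequence
\[
0\to\Hom_\cE(T,M)\to\Hom_\cE(T,Y)\to\Hom_\cE(T,L)\to\Ker Fi\to0.
\]
Its first three terms have projective dimension at most $1$, by the conflations recalled above. So the last one has projective dimension at most $3$. Additivity of the Euler form now gives $\ind M-\ind Y+\ind L=\iota(\Ker Fi)$.
\end{proof}

\end{document}
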